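# FORWARD NUCLEON COMPTON SCATTERING AT TWO LOOPS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We calculate the energy dependence of the spin-averaged forward Compton amplitude of the proton and the neutron through order $q^5$ in heavy baryon chiral perturbation theory. This is the first order with two-loop graphs and with a two-pion cut. The result consists of elementary functions and a single integral over elementary functions. Besides the polarizability sum $\bar\alpha+\bar\beta$, it contains two constants that already occur in charged pion photoproduction. Both drop out of the proton–neutron difference.

## 1. INTRODUCTION AND SUMMARY

To second order in $e$, a nucleon of mass $m$ and charge $Ze$ scatters photons of laboratory energy $\omega$ in the forward direction with the spin-averaged amplitude

$$f_1=-\frac{A(\omega)}{4\pi}=-\frac{e^2Z^2}{4\pi m}+(\bar\alpha+\bar\beta)\,\omega^2+a_2\,\omega^4+a_3\,\omega^6+\dots\tag{1}$$

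Beyond the polarizability term, the energy dependence is governed by pion production and can be predicted in chiral perturbation theory (CHPT).

Bernard, Kaiser, Meißner and Schmidt [1] obtained $A(\omega)$ through order $q^4$, where $q$ is a small momentum or the pion mass. Their calculation has since been extended to all angles [2]. Covariant calculations resum the nucleon recoil [3], and have reached order $q^4$ with an explicit $\Delta(1232)$ [4]. All of these stop at one loop. Two-loop results exist for the nucleon mass and for the anomalous contribution to the spin-dependent amplitude at zero energy [5], but we know of none for $A(\omega)$.

Here we complete the order $q^5$. We build the amplitude from its absorptive part, as was done at one loop by L'vov [6] and by Holstein, Pascalutsa and Vanderhaeghen [7]. The one-loop photoproduction amplitude that enters is known [8,9], and we rederive the part we need. Two-pion photoproduction has been studied in CHPT in ref. [10]; we need its leading cross section at arbitrary energy.

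The results are as follows.

(i) Eq. (25) gives $A_{p,n}(\omega)$ through order $q^5$, below and above the one- and two-pion thresholds. As in the amplitude formulae of ref. [1], $\bar\alpha+\bar\beta$ is kept as a parameter, since it contains a contact term of order $q^4$.

(ii) The two-loop term is isoscalar and involves two third-order constants. Through order $q^5$, the difference $A_p-A_n$ is fixed by the masses, $g_{\pi N}$, the magnetic moments and $(\bar\alpha+\bar\beta)_p-(\bar\alpha+\bar\beta)_n$.

(iii) Every $a_n$ follows from one-dimensional integrals, and $a_2$ is given in closed form in eq. (31). The smallness of the proton's $\omega^4$ term at order $q^4$ is due to a cancellation that does not survive at the next order.

Section 2 fixes the Lagrangian and the power counting. Section 3 derives the photoabsorption cross section and section 4 the amplitude. Section 5 treats the low-energy coefficients.

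## 2. EFFECTIVE LAGRANGIAN

We use two-flavor CHPT in the isospin limit, with pions and nucleons as the only fields. The pion mass $M$, the decay constant $F$, the nucleon mass and the anomalous magnetic moments $\kappa_{p,n}$ take their physical values. We define

$$g=\frac{Fg_{\pi N}}{m},\quad f=\frac{g}{2F},\quad \kappa_s=\kappa_p+\kappa_n,\quad z=\frac{\omega}{M},\quad \mu=\frac Mm,\quad \xi=\frac{M^2}{(4\pi F)^2}.$$

This choice of $g$ absorbs the Goldberger–Treiman discrepancy.

The photon field is $\mathbf A=\boldsymbol\epsilon\,e^{-i\omega t+i\mathbf k\cdot\mathbf r}$, with $A_0=0$, $\mathbf k=\omega\mathbf n$ and real $\boldsymbol\epsilon\perp\mathbf n$. At leading order the nucleon sits at the origin and interacts through

$$-\mathcal L_{\rm int}=f\,\tau^a\,\boldsymbol\sigma\cdot\mathbf D\pi^a+\frac{1}{4F^2}\,\epsilon^{abc}\tau^a\pi^b\dot\pi^c+O(\pi^3),\tag{2}$$

where $\mathbf D=\nabla-ieQ\mathbf A$ and $Q^{ab}=-i\epsilon^{3ab}$. In this gauge the photon couples only through the pion field.

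The tree graphs for $\gamma N\to\pi N$ through third order are the covariant pseudovector Born graphs plus four contact terms [8,9]. Two of the contact terms are independent of the nucleon spin. The other two have the isospin structure $Q^{ca}\tau^a$ and the spin structures $\omega^2\boldsymbol\sigma\cdot\boldsymbol\epsilon$ and $\boldsymbol\sigma\cdot(\mathbf q\times(\mathbf k\times\boldsymbol\epsilon))$. Here $c$ and $\mathbf q$ are the isospin and momentum of the pion.

The forward dispersion relation and the Baldin sum rule [11] give

$$A(\omega)=\frac{e^2Z^2}{m}-4\pi(\bar\alpha+\bar\beta)\omega^2-\frac{2\omega^4}{\pi}\int\frac{d\omega'\,\sigma(\omega')}{\omega'^2(\omega'^2-\omega^2-i0)},\tag{3}$$

with $\sigma$ the total photoabsorption cross section. The part of $A$ of order $q^n$ has degree $n-2$ in $\omega$ and $M$, up to logarithms. Energies $\omega'$ of the order of the hard scale contribute a series in $\omega^2$ that starts with $\omega^4$, and hence at order $q^6$. Through order $q^5$ we may therefore insert the chiral expansion of $\sigma$ to next-to-next-to-leading order and integrate to infinity. The integral converges, because this cross section grows no faster than $\omega^2\ln\omega$.

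Three terms contribute at this accuracy:

- the square of the Born graphs for $\gamma N\to\pi N$;
- the interference of the leading $\gamma N\to\pi N$ amplitude with the static one-loop graphs and the contact terms;
- the square of the leading $\gamma N\to\pi\pi N$ amplitude.

Recoil corrections to the last two terms start at order $q^6$, and three-pion states at order $q^7$. Accordingly we write

$$z\,\sigma=\frac{e^2}{8\pi F^2}\Big[g^2S_N(z)+\xi g^2S_L(z)+4\xi\,T(z)\Big],\qquad N=p,n.\tag{4}$$

## 3. SPIN-AVERAGED PHOTOABSORPTION CROSS SECTION

For $x\ge1$ we use the functions

$$w=\sqrt{x^2-1},\qquad \phi=\ln(x+w),\qquad U=x\phi-w,\qquad H=xw-\phi .$$

They obey $\phi'=1/w$, $U'=\phi$ and $H'=2w$.

### Born graphs

Let $p,p'$ be the nucleon momenta, and let $e_{1,2}$ and $\kappa_{1,2}$ be the initial and final charges (in units of $e$) and anomalous moments. Put $\nu=p\cdot k$, $\nu'=p'\cdot k$, $\nu_\pi=\nu-\nu'$ and $t=M^2-2\nu_\pi$. Let $n_\pi=2$ for a charged pion and $n_\pi=1$ for a neutral one. With $\epsilon\cdot p=0$, the Dirac equation reduces the Born amplitude, up to a phase, to

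$$e\,g_{\pi N}\sqrt{n_\pi}\;\bar u'\gamma_5\Big\{\Gamma+\frac\Lambda2\not k\not\epsilon+\frac{1}{2m}\Big[(\kappa_1-\kappa_2)\not\epsilon+\kappa_2\frac{\epsilon\cdot p'}{\nu'}\not k\Big]\Big\}u,\tag{5}$$

$$\eta=e_1-e_2\frac{\nu}{\nu'},\qquad \Gamma=\eta\,\frac{\epsilon\cdot p'}{\nu_\pi},\qquad \Lambda=\frac{\eta+\kappa_1}{\nu}-\frac{\kappa_2}{\nu'}+\frac{\kappa_1+\kappa_2}{2m^2}.$$

Its spin-averaged square is $e^2g_{\pi N}^2n_\pi\mathcal M$, where

$$\begin{aligned}\mathcal M={}&-t\Gamma^2+\nu\nu'\Lambda^2-2\Gamma\,\epsilon\cdot p'\Big(\nu\Lambda-\kappa_1+\kappa_2\frac{\nu}{\nu'}\Big)+\frac{\kappa_1\kappa_2\,\nu\,(\epsilon\cdot p')^2}{m^2\nu'}\\&+(\kappa_1-\kappa_2)^2\Big(1-\frac{t}{4m^2}\Big)-\Lambda(\kappa_1-\kappa_2)(\nu+\nu').\end{aligned}$$

The polarization average replaces $\nu^2(\epsilon\cdot p')^2$ by $-(t\nu\nu'+m^2\nu_\pi^2)/2$. With $r=\nu_\pi/\nu'=\mu u$ and $y=z-\mu/2$, this gives

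$$\begin{aligned}\mathcal M={}&\eta^2\Big[\frac1{1+r}-\frac{2yu-u^2-1}{2u^2z^2}\Big]+\frac\mu2\,\eta\,(\kappa_1+\kappa_2)\Big[\frac1u-\frac{u}{1+r}\Big]\\&+\frac{\mu^2}{4(1+r)}\Big[(\kappa_1^2+\kappa_2^2)(z^2-1-r)+2\kappa_1\kappa_2(z-u)^2\Big].\end{aligned}\tag{6}$$

Here $\eta=1,\,-r,\,-(1+r),\,0$ for the final states $\pi^+n,\ \pi^0p,\ \pi^-p,\ \pi^0n$.

The physical region is $2yu-u^2-1\ge0$. Using $d\sigma/dt=e^2g_{\pi N}^2n_\pi\mathcal M/(64\pi\nu^2)$, we obtain

$$S_N=\sum_{\rm channels}\frac{n_\pi}{4}\int_{y-w(y)}^{y+w(y)}\frac{\mathcal M\,du}{(1+\mu u)^2}.\tag{7}$$

This is exact in $\mu$. The threshold $y=1$ is the physical one, $\omega_0=M(1+\mu/2)$.

We now expand the integrand to order $\mu^2$, leaving $y$ and the explicit $1/z^2$ untouched. The integrals of $u^{-2},u^{-1},1,u,u^2$ are $2w,\ 2\phi,\ 2w,\ 2yw,\ \frac23w(4y^2-1)$. Hence

$$S_N=P_N\,w(y)+\tilde P_N\,\phi(y),\tag{8}$$

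with

$$\begin{aligned}P_p={}&1-\Big(3+\frac{\kappa_s}{2}\Big)\mu y+\mu^2\Big[\frac{13}{6}(4y^2-1)+\frac{\kappa_s}{2}(4y^2-3)+k_p(y^2-1)\Big]\\&+\frac{1}{z^2}\Big[1+\mu y-\frac76\mu^2(y^2-1)\Big],\\P_n={}&1-\Big(1-\frac{\kappa_s}{2}\Big)\mu y+\mu^2\Big[\frac{4y^2-1}{3}-\frac{\kappa_s}{6}(8y^2-5)+k_n(y^2-1)\Big]+\frac1{z^2},\\ \tilde P_p={}&\frac{\kappa_s\mu}{2}-\frac{y+\mu}{z^2},\qquad \tilde P_n=-\frac{\kappa_s\mu}{2}-\frac{y}{z^2}.\end{aligned}\tag{9}$$

The constants are

$$k_p=k_0+\frac{\kappa_p(\kappa_p+2)}{3},\qquad k_n=k_0+\frac{\kappa_n^2}{3},\qquad k_0=\frac{\kappa_p^2+\kappa_n^2}{4}+\frac{\kappa_p\kappa_n}{6}.$$

### One-loop interference

To first order in $e$, an outgoing pion of isospin $c$ and energy $E=Mx$ has the Volkov wave function [12]

$$e^{iEt-i\mathbf q\cdot\mathbf r}\big[\delta^{ca}+eQ^{ca}s\,e^{-i\omega t+i\mathbf k\cdot\mathbf r}\big],\qquad s=\frac{\boldsymbol\epsilon\cdot\mathbf q}{\omega(E-\mathbf n\cdot\mathbf q)}.$$

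At the origin, the $O(e)$ part of its covariant gradient is $ieQ^{ca}\mathbf V$, with $\mathbf V=\boldsymbol\epsilon-s(\mathbf q-\mathbf k)$. The leading photoproduction amplitude is therefore

$$ief\,Q^{ca}\tau^a\,\boldsymbol\sigma\cdot\mathbf V.\tag{10}$$

We shall need averages over the pion direction. Let $\mathbf v=\mathbf q/E$ and $d=1-\mathbf n\cdot\mathbf v$. The azimuthal average of $(\boldsymbol\epsilon\cdot\mathbf v)^2$ is $(2d-d^2-x^{-2})/2$, while $\langle1/d\rangle=x\phi/w$ and $\langle1/d^2\rangle=x^2$. With $h=H/(2xw)$ it follows that

$$\begin{gathered}\langle s\rangle=0,\qquad\langle s^2\rangle=\frac{U}{w\,\omega^2},\qquad\langle s\mathbf q\rangle=\frac{xh}{z}\,\boldsymbol\epsilon,\qquad \mathbf V^2=1+s^2\big[(\omega-E)^2-M^2\big],\\ \langle V^iq^j\rangle=\frac{Eh}{2}(n^i\epsilon^j-\epsilon^in^j)+\text{symmetric traceless terms}.\end{gathered}\tag{11}$$

For the loops we use dimensional regularization and the following property of the pion propagator. To first order in a source-free field, it equals the free propagator $G_0$ times $1+ieQ\int\mathbf A\cdot d\mathbf r$, integrated along the straight line between its end points. To see this, pass to the Fock–Schwinger gauge [12] centered at one end point. There the potential has no divergence and is orthogonal to the gradient of $G_0$, so it drops out of the first-order Klein–Gordon equation.

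Let a bar denote the time average over $[t',t]$. At the position of the nucleon the $O(e)$ correlators are then

$$\begin{aligned}\langle\pi^b(t)\,D_j\pi^a(t')\rangle&=ieQ^{ba}G_0\,[A_j(t')-\bar A_j],\\ \langle D_i\pi^b(t)\,\pi^a(t')\rangle&=ieQ^{ba}G_0\,[\bar A_i-A_i(t)],\\ \langle D_i\pi^b(t)\,D_j\pi^a(t')\rangle&=-\tfrac{i}{2}eQ^{ba}G_0\,\epsilon_{ijk}\bar B_k+\text{symmetric traceless terms}.\end{aligned}\tag{12}$$

Their time integrals are expressed through

$$J(\omega)=i\int_0^\infty dt\,G_0(t)e^{i\omega t},\qquad \bar J(\omega)=\int_0^1du\,J(u\omega).$$

Put $R=\sqrt{1-z^2}$ and $\vartheta=\arcsin z$. After renormalization at the scale $\lambda$, the parts odd in $\omega$ are

$$J_{\rm odd}=\frac{\omega}{8\pi^2}\Big[1-2\ln\frac M\lambda-\frac{2R\vartheta}{z}\Big],\qquad \bar J_{\rm odd}=\frac{\omega}{16\pi^2}\Big[2-2\ln\frac M\lambda-\frac{2R\vartheta}{z}-\frac{\vartheta^2}{z^2}\Big].\tag{13}$$

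Only charged-pion terms linear in $\boldsymbol\sigma$ can interfere with (10). This removes the two spin-independent contact terms. Three kinds of loop graph can also be set aside:

- Tadpoles, and loops in which the photon is attached to the outgoing pion, only renormalize masses and couplings. In the latter graphs the nucleon receives no energy. In the former, the first two correlators in (12) vanish at $t=t'$.
- The pion form factor equals one for a real photon.
- Emission from the nucleon inside a loop that carries the photon has the isospin factor $Q^{ba}\tau^b\tau^c\tau^a\propto\delta^{c3}$, so it produces only $\pi^0$.

Two classes of graph remain.

In the first class, the two-pion vertex of (2) emits the pion and closes a loop with an axial vertex. Integrating its time derivative by parts gives a factor $2\omega$, without a boundary term. We use $\epsilon^{dcb}Q^{ba}\tau^d\tau^a=-i(2\delta^{c3}+Q^{ca}\tau^a)$. With $I=J-\bar J$, the two time orderings add up to

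$$\frac{ief\omega}{2F^2}\,\boldsymbol\sigma\cdot\boldsymbol\epsilon\,\Big\{(2\delta^{c3}+Q^{ca}\tau^a)\,I(\omega)+(2\delta^{c3}-Q^{ca}\tau^a)\,I(-\omega)\Big\}.\tag{14}$$

In the second class, a loop with two axial vertices acts as the magnetic coupling $-2ef^2\tau^3\boldsymbol\sigma\cdot\mathbf B\,\bar J(\pm\omega)$, before or after the pion is emitted. With $\mathbf B=i\mathbf k\times\boldsymbol\epsilon$ this gives

$$\frac{2ief^3}{\omega}\Big\{\tau^c\tau^3\,\boldsymbol\sigma\cdot\mathbf q\;\boldsymbol\sigma\cdot\mathbf B\,\bar J(\omega)-\tau^3\tau^c\,\boldsymbol\sigma\cdot\mathbf B\;\boldsymbol\sigma\cdot\mathbf q\,\bar J(-\omega)\Big\}.\tag{15}$$

The interfering parts of (14) and (15) contain only the odd functions (13). In particular $J(0)$, which renormalizes the magnetic moment, does not appear. These parts change (10) by

$$\mathbf V\to\mathbf V+\Delta_E\,\boldsymbol\epsilon+\Delta_M\,\frac{\mathbf q\times(\mathbf n\times\boldsymbol\epsilon)}{\omega},$$

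with $\Delta_E=\omega I_{\rm odd}/F^2$ and $\Delta_M=-g^2\omega\bar J_{\rm odd}/F^2$. The two spin-dependent contact terms add multiples of $\omega^2$ and absorb the divergences. Thus

$$\Delta_E=\xi\big[d_Ez^2+\vartheta^2-2zR\vartheta\big],\qquad \Delta_M=\xi\big[d_Mz^2+g^2(\vartheta^2+2zR\vartheta)\big].\tag{16}$$

Eq. (16) defines the real, scale-independent constants $d_E$ and $d_M$. Its loop functions agree with those in Appendix A of ref. [9]. In the notation used there,

$$d_E=\frac{2b^r_{21}+2b^r_{22}+b_{23}}{g}-2\ln\frac M\lambda,\qquad d_M=\frac{2b^r_{22}+b_{23}}{g}+2g^2\Big(\ln\frac M\lambda-1\Big).$$

These relations hold up to constant shifts proportional to $(4\pi F/m)^2$, which depend on the recoil terms that one counts as Born terms.

By (11) with $E=\omega$, we have $\langle\mathbf V\cdot\boldsymbol\epsilon\rangle=1-h$ and $\langle\mathbf V\cdot(\mathbf q\times(\mathbf n\times\boldsymbol\epsilon))\rangle=\omega h$. The one-pion cross section is $e^2g^2w\langle|\mathbf V|^2\rangle/(8\pi F^2z)$, so

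$$\xi S_L={\rm Re}\,\big[(w+\phi/z)\Delta_E+(w-\phi/z)\Delta_M\big].$$

Here $w$ and $\phi$ have the argument $z$. Above the cut, $R=-iw$ and $\vartheta=\pi/2+i\phi$. Therefore

$$\begin{aligned}S_L={}&(d_E+d_M)z^2w+(d_E-d_M)z\phi+(1+g^2)\,w\Big(\frac{\pi^2}{4}-3\phi^2\Big)\\&+(1-g^2)\,\phi\Big(\frac{\pi^2/4-\phi^2}{z}-2zw^2\Big).\end{aligned}\tag{17}$$

### Two-pion production

Consider two outgoing pion waves with isospins $a,b$ and energies $E,-E$. Let their values at the nucleon be $c_{1,2}$ and their gradients $-i\mathbf u_{1,2}$. The two-pion vertex and the two nucleon pole graphs of (2) give

$$-\frac{i}{2F^2}\Big\{\epsilon^{abc}\tau^c\Big(Ec_1c_2+\frac{g^2}{E}\,\mathbf u_1\cdot\mathbf u_2\Big)+\delta^{ab}\frac{g^2}{E}\,\boldsymbol\sigma\cdot(\mathbf u_1\times\mathbf u_2)\Big\}.$$

The photon is absorbed by one of the two pions, whose energies obey $E_1+E_2=\omega$. For the first pion we insert its Volkov term, which has $c_1=eQs_1$, $\mathbf u_1=-eQ\mathbf V_1$ and $E=-E_2$, together with $c_2=1$ and $\mathbf u_2=\mathbf q_2$. Adding the exchanged term, we find

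$$-\frac{e}{2F^2}\Big\{(\delta^{b3}\tau^a-\delta^{ab}\tau^3)X_1+(\delta^{a3}\tau^b-\delta^{ab}\tau^3)X_2+\epsilon^{3ab}\boldsymbol\sigma\cdot(\mathbf Y_1-\mathbf Y_2)\Big\},\tag{18}$$

$$X_1=g^2\,\frac{\mathbf V_1\cdot\mathbf q_2}{E_2}-E_2s_1,\qquad \mathbf Y_1=g^2\,\frac{\mathbf V_1\times\mathbf q_2}{E_2},$$

with $X_2$ and $\mathbf Y_2$ obtained by $1\leftrightarrow2$.

Summed over $a$ and $b$, the first two isospin factors have square 4 and overlap 2, and the third has square 2. Including the factor $1/2$ for identical pions, the static phase space gives

$$\sigma_{2\pi}=\frac{e^2}{32\pi^3F^4\omega}\int dE_1\,|\mathbf q_1||\mathbf q_2|\,\Big\langle X_1^2+X_2^2+X_1X_2+\tfrac12(\mathbf Y_1-\mathbf Y_2)^2\Big\rangle .$$

The two directions are averaged independently. With $E_i=Mx_i$, eq. (11) yields

$$\begin{aligned}\langle X_1^2+\tfrac12\mathbf Y_1^2\rangle&=\frac{2g^4w_2^2}{3x_2^2}+\frac{U_1}{w_1z^2}\Big(x_2^2+\frac{2g^4w_2^4}{3x_2^2}\Big),\\ \langle X_1X_2-\mathbf Y_1\cdot\mathbf Y_2\rangle&=-g^2\Big[\frac{x_1h_2}{z}\Big(1-\frac{x_1h_1}{z}\Big)+(1\leftrightarrow2)\Big]-g^4h_1h_2 .\end{aligned}\tag{19}$$

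The symmetric parts of $\langle V^iq^j\rangle$ cancel in the second line.

We use the symmetry $1\leftrightarrow2$ and the identity $1/(x_1x_2)=(1/x_1+1/x_2)/z$, and write $x=x_2$. Then

$$T(z)=\int_1^{z-1}dx\,\big[t_U\,U(z-x)+t_w\,w(z-x)+t_H\,H(z-x)\big],\tag{20}$$

$$t_U=\frac{2w}{z^2}\Big(x^2+\frac{2g^4w^4}{3x^2}\Big),\qquad t_w=\frac{4g^4w^3}{3x^2}-\frac{g^2(z-x)H}{xz},\qquad t_H=\frac{H}{2xz}\Big(g^2\,\frac{z-x}{z}-g^4\Big).\tag{21}$$

In (21), $w$ and $H$ have the argument $x$. The function $T$ vanishes for $z<2$ and opens as $\frac{\pi}{24}(1-2g^2+8g^4)(z-2)^3$.

The normalization can be checked at large $z$, where $T\simeq\frac1{10}(1+\frac23g^4)z^3\ln z$. This logarithm must come from the collinear splitting $\gamma\to\pi^+\pi^-$, which predicts

$$\sigma_{2\pi}\simeq\frac{e^2}{2\pi^2}\ln z\int_0^1du\,u(1-u)\,\sigma_{\pi N}(u\omega).$$

The isospin-averaged tree cross section for massless pions is $\sigma_{\pi N}(E)=(1+\frac23g^4)E^2/(8\pi F^4)$. The two expressions agree.

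## 4. FORWARD COMPTON AMPLITUDE

Let $\mathcal E(z)$ be even and real-analytic, apart from a possible pole at the origin and cuts along $|z|\ge z_0>0$ on the real axis. Suppose that it is bounded at the branch points and grows more slowly than $|z|^4$. Denote by $\mathcal S[\mathcal E]$ the function $\mathcal E$ minus its Laurent terms through $z^2$ at the origin. Cauchy's theorem, applied to $\mathcal S[\mathcal E]/z^4$, gives

$$\mathcal S[\mathcal E](z)=\frac{2z^4}{\pi}\int_{z_0}^\infty\frac{dz'\,{\rm Im}\,\mathcal E(z'+i0)}{z'^3(z'^2-z^2)}.\tag{22}$$

To evaluate (3), it is therefore enough to find such a function for each term of (4).

The functions

$$\mathcal W(y)=-\frac1\pi\sqrt{1-y^2}\,\arccos(-y),\qquad \mathcal P(y)=\frac{1}{2\pi}\arccos^2(-y)$$

are regular at $y=-1$ and have a single cut along $y\ge1$. On its upper side their imaginary parts are $w(y)$ and $\phi(y)$. For the Born and two-pion terms we thus define

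$$\begin{aligned}\Phi_N(z)&=P_N\mathcal W(y)+\tilde P_N\mathcal P(y),&&y=z-\mu/2,\\ \Psi(z,x)&=t_U\,[y\mathcal P(y)-\mathcal W(y)]+t_w\mathcal W(y)+t_H\,[y\mathcal W(y)-\mathcal P(y)],&&y=z-x.\end{aligned}\tag{23}$$

The coefficients are rational in $z$, with poles only at $z=0$. Hence $\Phi_N(z)+\Phi_N(-z)$ is admissible in (22) and has the imaginary part $S_N$. Likewise $\Psi(z,x)+\Psi(-z,x)$ is admissible, and its imaginary part is the integrand of (20). The dispersion integral of that integrand converges absolutely in $x$ and $z'$, so the two integrations may be interchanged.

For the interference term we use

$${\rm Im}\,R=-w,\qquad {\rm Im}\,(R\vartheta^2)=-w\Big(\frac{\pi^2}{4}-\phi^2\Big),\qquad {\rm Im}\Big(\vartheta^3-\frac{\pi^2}{2}\vartheta\Big)=\phi\Big(\frac{\pi^2}{4}-\phi^2\Big).$$

These show that (17) is the imaginary part of the even function

$$\begin{aligned}L(z)={}&-(d_E+d_M)z^2R+(d_E-d_M)z\vartheta+(1+g^2)R\Big(\frac{\pi^2}{2}-3\vartheta^2\Big)\\&+(1-g^2)\Big[\frac{\vartheta^3-\pi^2\vartheta/2}{z}+2z(1-z^2)\vartheta\Big].\end{aligned}\tag{24}$$

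Its subtracted form is

$$\mathcal S[L]=L-g^2\pi^2+\Big[2d_M+\frac{\pi^2}{3}+g^2\Big(6+\frac{\pi^2}{6}\Big)\Big]z^2 .$$

Inserting (4) into (3), we arrive at the main result:

$$\boxed{\begin{aligned}A_N(\omega)={}&\frac{e^2Z^2}{m}-4\pi(\bar\alpha+\bar\beta)_N\,\omega^2-\frac{e^2g^2M}{8\pi F^2}\,\mathcal S\big[\Phi_N(z)+\Phi_N(-z)\big]\\&-\frac{e^2M^3}{128\pi^3F^4}\Big\{g^2\,\mathcal S[L(z)]+4\int_1^\infty dx\;\mathcal S\big[\Psi(z,x)+\Psi(-z,x)\big]\Big\}+O(q^6).\end{aligned}}\tag{25}$$

The second line is the two-loop amplitude together with its one-loop counterterm graphs. It is the same for the proton and the neutron, which establishes statement (ii). The second-order constants $c_i$ of ref. [1] enter only through $\bar\alpha+\bar\beta$.

All terms in (25) are finite at the branch points, and the first line has its cusp exactly at $\omega_0$. The thresholds of the second line can be moved to their physical positions by evaluating $\mathcal S[L]$ at $\omega/\omega_0$ and the integral at $z/(1+\mu)$. This device, introduced at one loop in ref. [1], changes (25) only at order $q^6$.

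One may also insert the unexpanded Born term (7) into (3), again without loss of accuracy. The Born and two-pion cross sections are then both non-negative at every energy.

Two comparisons test the Born term. First, expanding (8) at fixed $z$ gives

$$\begin{aligned}S_p&=w+\frac{w-z\phi}{z^2}+\mu\Big[\frac wz-3zw-\frac{z}{2w}-\frac{\phi}{2z^2}+\frac{\kappa_s}{2}(\phi-zw)\Big]+O(\mu^2),\\ S_n&=w+\frac{w-z\phi}{z^2}+\mu\Big[-zw-\frac{z}{2w}+\frac{\phi}{2z^2}-\frac{\kappa_s}{2}(\phi-zw)\Big]+O(\mu^2).\end{aligned}\tag{26}$$

These reproduce the absorptive parts of eqs. (11) and (12) of ref. [1].

Second, set $\kappa_{p,n}=0$ and expand $\int S_N\,dz/z^3$ in $\mu$, dropping power divergences. The $\mu^2$ terms, relative to the leading term $11\pi/48$, are $-\frac{1521}{88}\mu^2$ for the proton and $-\frac{117}{88}\mu^2$ for the neutron. They agree with the covariant one-loop expansion of $\bar\alpha+\bar\beta$ in ref. [7].

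## 5. HIGHER-ORDER POLARIZABILITIES

For $n\ge2$ and $j=2n+1$, eqs. (3) and (4) give

$$a_n=\frac{e^2}{16\pi^3F^2M^{2n-1}}\int\frac{dz}{z^j}\,\big[g^2S_N+\xi g^2S_L+4\xi T\big].\tag{27}$$

For the Born term we expand $z^{-j}=(y+\mu/2)^{-j}$ and use

$$\int_1^\infty\frac{w\,dy}{y^j}=C_{j-2}-C_j,\qquad \int_1^\infty\frac{\phi\,dy}{y^j}=\frac{C_{j-1}}{j-1},\qquad C_j=\int_0^\infty\frac{d\phi}{\cosh^j\phi}.$$

By (22), the moment of $S_L$ is $\pi/2$ times the coefficient of $z^{j-1}$ in $L$.

For the two-pion term we introduce

$$W_j(x)=\int_1^\infty\frac{w(x_1)\,dx_1}{(x_1+x)^j},\qquad K_j(x)=\int_1^\infty\frac{dx_1}{w(x_1)\,(x_1+x)^j}.$$

These follow by differentiation from $W_3=H/(2w^3)$ and $K_1=\phi/w$. Integration by parts shows that

$$\int_1^\infty\frac{U(x_1)\,dx_1}{(x_1+x)^{j+2}}=\frac{K_j}{j(j+1)},\qquad\int_1^\infty\frac{H(x_1)\,dx_1}{(x_1+x)^{j+1}}=\frac{2W_j}{j},\qquad\int_1^\infty HW_{j+1}\,dx=\frac2j\int_1^\infty wW_j\,dx .$$

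Applied to (20), these identities give

$$\int\frac{T\,dz}{z^j}=\int_1^\infty dx\,\Big\{\frac{2wK_j}{j(j+1)}\Big(x^2+\frac{2g^4w^4}{3x^2}\Big)+W_j\Big[\frac{2g^2w}{j+1}-\frac{(j-1)g^2+g^4}{j}\,\frac Hx+\frac{4g^4w^3}{3x^2}\Big]\Big\}.\tag{28}$$

We work out $a_2$, which is a combination of the dispersive dipole and the quadrupole polarizabilities [13]. The kernels are

$$W_5=\frac{(12x^2+3)H-10xw^3}{24w^7},\qquad K_5=\frac{(24x^4+72x^2+9)\phi-(50x^3+55x)w}{24w^9}.$$

Put $x=\cosh\phi$. Partial fractions and integration by parts reduce (28) to the integrals of $1/\cosh\phi$, $\phi/\sinh\phi$ and $\phi^2/\cosh\phi$ over $\phi>0$. These equal $\pi/2$, $\pi^2/4$ and $\pi^3/8$. Terms that are separately singular at $\phi=0$ are taken as finite parts, their sum being regular. Integrating over $x\ge1$, one finds

$$\begin{gathered}\int wW_5=\frac{\pi^2}{256},\qquad\int\frac{HW_5}{x}=\frac{5\pi^2}{96}-\frac{\pi^3}{64},\qquad\int\frac{w^3W_5}{x^2}=\frac{7\pi^2}{64}-\frac\pi3,\\ \int wx^2K_5=\frac{19\pi^2}{512},\qquad\int\frac{w^5K_5}{x^2}=\frac{4\pi}{3}-\frac{25\pi^2}{64}.\end{gathered}$$

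The two cuts thus contribute

$$4\int\frac{T\,dz}{z^5}=\frac{19\pi^2}{1920}+g^2\Big(\frac{\pi^3}{20}-\frac{31\pi^2}{192}\Big)+g^4\Big(\frac{\pi^3}{80}+\frac{17\pi^2}{36}-\frac{208\pi}{135}\Big),\tag{29}$$

$$g^2\int\frac{S_L\,dz}{z^5}=g^2\Big(\frac\pi6(2d_E+d_M)-\frac\pi3-\frac{\pi^3}{20}\Big)+g^4\Big(\frac{5\pi}{6}-\frac{\pi^3}{80}\Big).\tag{30}$$

The $\pi^3$ terms cancel between the cuts, separately at orders $g^2$ and $g^4$. This is a useful consistency check, since (16) and (19) were derived independently. The cancellation is expected, because expanding the graphs in $\omega$ before integrating leaves only algebraic functions of two pion energies.

Collecting all terms,

$$\begin{aligned}a_2^N=\frac{e^2}{16\pi^2F^2M^3}\Big\{&g^2\Big[\frac{9}{160}+\frac{\mu}{\pi}\,b_N+\mu^2b_N'\Big]\\&+\xi\Big[\frac{19\pi}{1920}+g^2\Big(\frac{2d_E+d_M}{6}-\frac13-\frac{31\pi}{192}\Big)+g^4\Big(\frac{17\pi}{36}-\frac{191}{270}\Big)\Big]\Big\},\end{aligned}\tag{31}$$

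$$\begin{aligned}b_p&=-\frac{56}{45}-\frac{\kappa_s}{12},&\qquad b_p'&=\frac{1943}{768}+\frac{7\kappa_s+3k_p}{16},\\ b_n&=-\frac{28}{45}+\frac{\kappa_s}{12},&\qquad b_n'&=\frac{145}{256}+\frac{3k_n-5\kappa_s}{16}.\end{aligned}$$

Take $M=139.57$ MeV, $m=938.9$ MeV, $F=92.3$ MeV, $g=1.29$, $\kappa_p=1.793$ and $\kappa_n=-1.913$. In units of $10^{-4}\,{\rm fm}^5$, the orders $q^3$, $q^4$ and $q^5$ are

$$\begin{aligned}a_2^p&=7.0-7.3+\big[\,8.6+0.85+0.30\,(2d_E+d_M)\,\big],\\ a_2^n&=7.0-3.7+\big[\,2.9+0.85+0.30\,(2d_E+d_M)\,\big].\end{aligned}\tag{32}$$

The first entry in each bracket comes from the Born graphs. The two-pion cut accounts for $0.21$ of the second entry.

For the proton the first two orders nearly cancel, whereas the empirical value is $6.04(4)$ [13]. Eq. (32) shows that this cancellation is accidental. It also shows that the strict $1/m$ series converges poorly, as is known for $\bar\alpha+\bar\beta$ [7]. A comparison with data should therefore use the unexpanded Born term (7), with $d_E$ and $d_M$ fitted to charged pion photoproduction in the convention (16). We have not carried out that fit. Since the $\Delta(1232)$ enters only through the constants, the expansion applies below the resonance region.
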